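\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}

\title{Unstable Critical Manifolds for PDE with Fast Reactions\\ and Cross Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

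\begin{abstract}
By Fenichel's theorem, every reduced trajectory on a normally hyperbolic critical manifold of an ODE is a limit of true trajectories, whether the manifold is attracting, repelling or of saddle type. We study this statement for fast reaction systems in any space dimension, with no smallness condition on the cross diffusion and no spectral gap. It turns out to be false in general, and we identify the condition that replaces it. The neutral wave numbers of the linearization define time-dependent Riemannian metrics on the spatial domain. A reduced solution persists, with error $O(\eps)$ in every $C^k$ norm, if the lengths of all long geodesics change in the stabilizing direction. Up to the case of equality, this condition is also necessary for robust persistence. We further prove that for almost every smooth source term the density of unstable modes cannot increase along a fast reaction limit, however the initial data and parameters are chosen. In particular, canards from stable to repelling branches are generically absent. For two components on an interval, persistence is decided by the sign of the time derivative of one explicit integral.
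\end{abstract}

\tableofcontents

\section{Introduction}

Geometric singular perturbation theory is built on the persistence of normally hyperbolic critical manifolds \cite{Fen,Kue}. For attracting manifolds, convergence of trajectories was already known to Tikhonov \cite{Tik}. Fenichel's theorem includes repelling and saddle-type manifolds as well: each compact orbit segment of the reduced flow lies within $O(\eps)$ of a true orbit. The theory of canards and of canard explosions depends on this unstable part of the theorem \cite{KrSz}.

\medskip
For PDE, slow manifolds have been constructed by splitting the slow variable at a spectral gap. This was done for fast-slow systems in \cite{HK}, for fast reactions in \cite{KS,KLS}, for fast reactions with small cross diffusion by Desvillettes, Kuehn, Sulzbach, Tang and Tran \cite{DKSTT}, and recently for thin domains \cite{KS2}. In these works the critical manifold is attracting, as it is in the derivations of cross-diffusion systems from fast reactions \cite{IMN,Bou}. Less is known about unstable branches. A local theory of canards is available when a finite-dimensional center manifold reduction applies \cite{ADVW}, and delayed loss of stability has been analysed in particular equations \cite{KV,GKV,HJK}. We know of no general persistence result for unstable critical manifolds of fast reaction systems.

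\medskip
The difficulty is visible in the model of \cite{DKSTT},
\begin{equation}\label{model}
\begin{cases}
\partial_tu=(d+\delta)\Delta u+\eps^{-1}g(u,v)+\phi(u,v)+f_1(x,t),\\
\partial_tv=d\Delta v+\delta\Delta u+\psi(u,v)+f_2(x,t),
\end{cases}
\end{equation}
to which we have added a source $f$. Take $\delta=0$ and a branch of $\{g=0\}$ with $g_u>0$. A perturbation of $u$ with wave number $k$ grows at the rate $\eps^{-1}g_u-d|k|^2$. In dimension $n$ there are thus about $\eps^{-n/2}$ unstable modes, and there are neutral modes at $|k|\sim\eps^{-1/2}$. Along a reduced trajectory, an unbounded number of modes change their stability as $\eps\to0$. The normal hyperbolicity of the kinetics therefore does not pass to the PDE, and neither the persistence theory of \cite{BLZ} nor a fixed spectral splitting applies.

\medskip
We show that the outcome depends on the direction in which the modes cross. On an interval the answer is explicit. Let $(u^0,v^0)$ be a reduced solution of \eqref{model} on a repelling branch without oscillatory neutral modes, and put
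\[
\ell(t)=\int\sqrt{(d\,g_u-\delta g_v)(u^0,v^0)}\,dx .
\]
If $\ell'<0$ throughout, then $(u^0,v^0)$ is the $O(\eps)$ limit of true solutions. For almost every source, no reduced solution with $\ell'>0$ at some time has this property (Corollary \ref{cor}).

The number $\ell(t)$ is the length of the interval in a Riemannian metric determined by the neutral wave number. For general systems in higher dimensions the condition involves all long geodesics of such metrics (Theorem \ref{thmA}). The obstruction comes from a monotonicity principle that needs no normal hyperbolicity: generically, the density of unstable modes never increases along a fast reaction limit (Theorem \ref{thmB}).

\medskip
Theorem \ref{thmA} is proved by treating persistence as a solvability problem for a semiclassical operator with $h=\sqrt\eps$. The geodesic condition is an averaged analogue of the Nirenberg--Treves condition, and we follow H\"ormander in using a commutator estimate for sufficiency and quasimodes for necessity \cite[Ch.~26]{Hor}. The averaging by conjugation is adapted from Sj\"ostrand's work on damped waves \cite{Sjo}. Theorem \ref{thmB} is suggested by the relation between spectral flow and the Fredholm index \cite{RS}. That relation is not sufficient here, since the problem is nonlinear and the initial data are free. We use a covering argument in the spirit of Ruelle's entropy inequality \cite{Rue}, with a resolution that varies exponentially in time.

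\medskip
\textbf{Organization of the paper.} Section \ref{s2} contains the assumptions and the main results. The two parts of Theorem \ref{thmA} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{thmB} is proved in Section \ref{s5}. Section \ref{s6} treats \eqref{model} and an explicitly solvable case. Three technical lemmas are proved in Section \ref{s7}.

\section{Problem Setting and Main Results}\label{s2}

\subsection{Persistence of Reduced Solutions}

Let $n\ge1$, and let $\Omega$ be either the torus $\T^n=(\R/2\pi\Z)^n$ or the cube $(0,\pi)^n$ with Neumann boundary conditions. Functions on the cube are identified with functions on $\T^n$ that are even in each variable, and smoothness refers to this extension. On $\Omega_T=\overline\Omega\times[0,T]$ we consider
\begin{equation}\label{sys}
\partial_tz=D\Delta z+\eps^{-1}R(z)+F(z)+f(x,t),
\end{equation}
where $z=(u,v)\in\R^{N_1}\times\R^{N_2}=\R^N$ and $R=(g,0)$. Solutions are continuous on $\Omega_T$ and classical for $t>0$. In block notation the reduced problem reads
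\begin{equation}\label{red}
g(u,v)=0,\qquad \partial_tv=\Delta(D_{21}u+D_{22}v)+F_2(z)+f_2 .
\end{equation}
Modes with $\eps|k|^2=s$ are governed, on the fast time scale, by the matrix
\[
M(z,s)=R'(z)-sD .
\]

\noindent\underline{\textit{Assumptions on the system}:}
\begin{enumerate}[label=(S\arabic*)]
\item $D$ is a constant real matrix whose eigenvalues have positive real parts.
\item $R$ and $F$ are smooth, and $f\in C^\infty(\Omega_T;\R^N)$.
\end{enumerate}

\noindent\underline{\textit{Assumptions on the reduced solution}:} $z^0\in C^\infty(\Omega_T;\R^N)$ solves \eqref{red}, and the following holds at every point of $\Omega_T$.
\begin{enumerate}[label=(H\arabic*)]
\item $g_u(z^0)$ has no eigenvalue on the imaginary axis.
\item The eigenvalues of $A=D_{22}-D_{21}g_u^{-1}g_v$ have positive real parts.
\item If $s>0$ and $\lambda$ is an eigenvalue of $M(z^0,s)$ on the imaginary axis, then $\lambda=0$, it is algebraically simple, and $\partial_s\lambda\ne0$.
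\end{enumerate}
Assumption (H1) is normal hyperbolicity of the kinetics, of any type, and (H2) is parabolicity of \eqref{red}. Assumption (H3) says that the neutral modes are stationary and nondegenerate. It also admits attracting branches with a Turing instability.

The leading and the constant coefficient of the polynomial $s^{-N_2}\det M(z^0,s)$ are $\pm\det D$ and $\pm\det g_u\det A$, and its positive roots are simple. The number of these roots is therefore constant, possibly zero, and they are smooth functions
\[
0<m_1(x,t)<m_2(x,t)<\dotsb .
\]
Let $\sigma_j\in\{\pm1\}$ be the sign of $-\partial_s\lambda$ at $s=m_j$. Thus $\sigma_j=1$ at the upper edge of an unstable band and $\sigma_j=-1$ at a lower edge.

For fixed $t$, equip $\T^n$ with the metric $m_j(x,t)|dx|^2$, and let $dl$ be its arc length. The length of a fixed curve $c$ changes at the rate $\int_c\partial_tm_j/(2m_j)\,dl$. Put
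\begin{equation}\label{omega}
\Gamma_j(t,l)=\max_c\ \sigma_j\int_c\frac{\partial_tm_j}{2m_j}\,dl,\qquad
\omega_j(t)=\lim_{l\to\infty}\frac{\Gamma_j(t,l)}{l},
\end{equation}
where $c$ runs over all geodesic segments of length $l$, minimizing or not. The limit exists because $\Gamma_j$ is subadditive in $l$.

\begin{definition}\label{def}
The reduced solution $z^0$ \emph{persists} if \eqref{sys} has solutions $z^\eps$, for all small $\eps>0$, with
\[
\|z^\eps-z^0\|_{C^k(\Omega_T)}\le C_k\,\eps\qquad\text{for every }k .
\]
It \emph{persists robustly} if, for some such family, there is an integer $K$ with the following property. For small $\eps$ and every smooth $\tilde f$ with $\|\tilde f\|_{C^K}\le\eps^K$, the system with source $f+\tilde f$ has a solution $\tilde z$ with $\|\tilde z-z^\eps\|_{L^\infty}\le\eps^{-K}\|\tilde f\|_{C^K}$.
\end{definition}

For ODE, (H1) alone implies both properties. Our first main result gives the corresponding criterion for PDE.

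\begin{theorem}\label{thmA}
Assume \textup{(S1)--(S2)} and \textup{(H1)--(H3)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega_j(t)<0$ for all $j$ and all $t\in[0,T]$, then $z^0$ persists robustly. One can take $v^\eps(0)=v^0(0)+O(\eps^\infty)$.
\item If $\omega_j(t_0)>0$ for some $j$ and some $t_0\in(0,T)$, then $z^0$ does not persist robustly.
\end{enumerate}
\end{theorem}

The condition in (i) is nonlocal. The instability may grow in part of the domain, provided that this is compensated along every long geodesic.

\subsection{Monotonicity of the Instability Index}

For any continuous $z:\Omega_T\to\R^N$ we define the \emph{instability index}
\[
\mathcal N_z(t)=\frac1{(2\pi)^n}\int_\Omega\int_{\R^n}\#\big\{\lambda\in\spec M(z(x,t),|\xi|^2):\ \re\lambda>0\big\}\,d\xi\,dx .
\]
Eigenvalues are always counted with algebraic multiplicity. The quantity $\eps^{-n/2}\mathcal N_z$ is the phase space count of the unstable modes.

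We use the notion of ``almost every'' from \cite{HSY}. A Borel subset of $C^\infty(\Omega_T;\R^N)$ is \emph{shy} if some compactly supported probability measure vanishes on all its translates. A set is \emph{prevalent} if its complement lies in a shy Borel set. Prevalent sets are dense, and countable intersections of prevalent sets are prevalent.

\begin{theorem}\label{thmB}
Assume \textup{(S1)--(S2)}, and let $F$ also depend smoothly on a parameter in a compact finite-dimensional cube. There is a prevalent set of sources $f$ with the following property. Let $z^k$ solve \eqref{sys} with $\eps=\eps_k\to0$, with arbitrary initial data and arbitrary parameter values. If $z$ is Lipschitz on $\Omega_T$ and
\[
\|z^k-z\|_{L^\infty(\Omega_T)}=o\big(|\log\eps_k|^{-3N-1}\big),
\]
then $\mathcal N_z$ is non-increasing on $[0,T]$.
\end{theorem}

None of (H1)--(H3) is assumed here, so $z$ may pass through folds, Hopf points or Turing points. If $R'(z(x,t))$ has an unstable eigenvalue at a single point $x$, then $\mathcal N_z(t)>0$. For the sources in the theorem, a limit with index zero at one time can therefore never reach a repelling or saddle-type branch later, and tuning finitely many parameters does not change this. Likewise, a reduced solution whose index increases somewhere cannot be approximated at an algebraic rate by the flow on any slow manifold.

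For the model \eqref{model} on an interval the two theorems fit together.

\begin{corollary}\label{cor}
Consider \eqref{model} with $n=1$, scalar $u,v$, smooth data and fixed $d>0$, $\delta>-d$. For smooth reduced solutions along which
\[
g_u>0\qquad\text{and}\qquad d-\delta\,\frac{g_v}{g_u}>\frac{d(d+\delta)}{2d+\delta},
\]
put $\ell(t)=\int_\Omega\sqrt{d\,g_u-\delta g_v}\,dx$. If $\ell'<0$ on $[0,T]$, the solution persists robustly. If $\ell'(t)>0$ for some $t$, it does not persist robustly, and for a prevalent set of sources no such solution persists at all.
\end{corollary}

The second inequality holds automatically for $\delta=0$.

\begin{remark}
Under (H1)--(H3) one has $\mathcal N_{z^0}=c_n\sum_j\sigma_jV_j$, where $V_j=\int_\Omega m_j^{n/2}dx$ is the Riemannian volume and $c_n>0$. Averaging over geodesics with the Liouville measure gives $\sigma_jV_j'/(nV_j)\le\omega_j$, with equality if $n=1$. So the hypothesis of Theorem \ref{thmA}(i) forces the index to decrease.

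Three cases are left open: the borderline case $\max\omega_j=0$, persistence in the presence of oscillatory neutral modes, and non-robust persistence when the index decreases although some $\omega_j$ is positive. The last case does not occur in Corollary \ref{cor}.
\end{remark}

\section{Persistence under the Geodesic Condition}\label{s3}

\subsection{The Linearized Operator}

Let $B=R'(z^0)$. The linearization of \eqref{sys} at a family that is $O(\eps)$-close to $z^0$ in every $C^k$ has the form
\[
L=\partial_t-D\Delta-\eps^{-1}B-C_\eps,
\]
with $C_\eps$ bounded in $C^\infty(\Omega_T)$. Extend $B$ and $C_\eps$ slightly beyond $[0,T]$, keeping the lower block of $B$ equal to zero. Conditions (H1)--(H3) are open conditions on such $B$; for small $s$ this follows because the small eigenvalues of $B-sD$ are those of $-sA$ up to $o(s)$. Now compose the coefficients with a periodic function of $t$ that equals $t$ near $[0,T]$ and takes values close to $[0,T]$. They are then defined on a space-time torus $X$, and (H1)--(H3) hold on all of $X$. Unlabelled norms are $L^2$ norms.

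Put $h=\sqrt\eps$, and let $\Op(a)=a^w(x,t,hD_x,h^2D_t)$ be the Weyl quantization of $a(x,t,\xi,\tau)$. Unless they are polynomials, symbols are bounded with all derivatives, uniformly in $h$. We use the standard composition formula, $L^2$ boundedness, elliptic parametrices and G\aa rding's inequality \cite[Ch.~4 and \S5.3]{Zwo}. For scalar symbols independent of $\tau$,
\[
[\Op a,\Op b]=-ih\Op(H_ab)+O(h^3),\qquad H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi .
\]
For a constant $\gamma\ge0$ and $M=B-|\xi|^2D$, set
\[
P=\eps(L^*+\gamma)=-h^2\partial_t-\Op(M^\top)-h^2(C_\eps^\top-\gamma).
\]
Its principal symbol is $p=-i\tau-M^\top$. By (H1) and (H3), $p$ is invertible outside the compact characteristic set
\[
\{\xi=0,\ \tau=0\}\ \cup\ \bigcup_j\big(\Sigma_j\times\{\tau=0\}\big),\qquad \Sigma_j=\{(x,t,\xi):|\xi|^2=m_j(x,t)\}.
\]
By (S1), $|p^{-1}|\le C(|\tau|+|\xi|^2)^{-1}$ near infinity. Hence, if $\chi$ vanishes near the characteristic set,
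\begin{equation}\label{ell}
\|\Op(\chi)\varphi\|\le C\|P\varphi\|+O(h^\infty)\|\varphi\| .
\end{equation}
The core of this section is the following uniform estimate.

\begin{prop}\label{apriori}
Suppose that all $\omega_j$ are negative on $[0,T]$. Then there is an open interval $I\supset[0,T]$ such that, for small $\eps$,
\[
\|\varphi\|\le C\|L^*\varphi\|\qquad\text{for all }\varphi\in C_c^\infty(\T^n\times I).
\]
\end{prop}

\subsection{Slow Modes and Neutral Modes}

Near $\xi=0$, $\tau=0$ the estimate comes from the reduced equation.

\begin{lemma}\label{low}
There are $\gamma\ge1$ and $\rho>0$ such that $\|\varphi\|\le Ch^{-2}\|P\varphi\|$ for small $h$ and all $\varphi$ on $X$ with Fourier support in $\{|\xi|^2+|\tau|\le\rho\}$.
\end{lemma}

\begin{proof}
Write $\varphi=(\varphi_1,\varphi_2)$, $y=(L^*+\gamma)\varphi$ and $\|\varphi\|_*=\|\partial_t\varphi\|+\|\Delta\varphi\|+\|\varphi\|$. We have $B^\top\varphi=(g_u^\top\varphi_1,g_v^\top\varphi_1)$. The first block row gives $\|\varphi_1\|\le C\eps(\|y\|+\gamma\|\varphi\|_*)$. By the support condition,
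\begin{equation}\label{low1}
\|\varphi_1\|_*\le C(\rho+\eps)\big(\|y\|+\gamma\|\varphi\|_*\big).
\end{equation}
Multiplying the system by $(-g_v^\top g_u^{-\top},\,\mathrm{Id})$ removes the singular term and yields
\[
\|(-\partial_t-A^\top\Delta+\gamma)\varphi_2\|\le C\big(\|y\|+\gamma\|\varphi_1\|_*+\|\varphi_2\|\big).
\]
For large $\gamma$ the left side is at least $c(\|\varphi_2\|_*+\gamma\|\varphi_2\|)$, by (H2), Plancherel's theorem and freezing of coefficients. The constants do not depend on $\gamma$. Fix $\gamma$ so large that $C\|\varphi_2\|$ is absorbed. Then \eqref{low1} with small $\rho$ gives $\|\varphi\|_*\le C\|y\|$.
\end{proof}

Now fix $j$ and omit it from the notation. Near $\Sigma$ the matrix $M^\top$ has a simple real eigenvalue $\lambda(x,t,\xi)$ vanishing on $\Sigma$. We extend $\lambda$ to a real symbol with compact support. The next lemma, a decoupling of the kind introduced in \cite{Tay}, is proved in Section \ref{s71}. We write $Q_\mu=-h^2\partial_t-\Op(\mu)$.

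\begin{lemma}\label{scalar}
There are compactly supported symbols independent of $\tau$, namely a column $r=r_0+O(h)$, a row $\tilde r=\tilde r_0+O(h)$, and scalars $\mu=\lambda+h\mu_1+O(h^2)$ and $\tilde\mu=\lambda+h\tilde\mu_1+O(h^2)$, with the following properties. The terms $r_0,\tilde r_0,\mu_1,\tilde\mu_1$ are independent of $h$. Near $\Sigma$, the vectors $r_0$ and $\tilde r_0$ are right and left eigenvectors of $M^\top$ for $\lambda$, with $\tilde r_0r_0=1$. The operators
\[
P\Op(r)-\Op(r)Q_\mu\qquad\text{and}\qquad \Op(\tilde r)P-Q_{\tilde\mu}\Op(\tilde r)
\]
have symbols that are independent of $\tau$ and are $O(h^\infty)$ in a fixed neighbourhood of $\Sigma$.
\end{lemma}

Let $\Phi_s$ be the flow of $H_\lambda$, in which $t$ is a parameter. Near $\Sigma$ we have $\lambda=-e\,(|\xi|^2-m)$ with a smooth nonvanishing factor $e$ of sign $\sigma$. By the Maupertuis--Jacobi principle, the orbits in $\Sigma$ project exactly onto the geodesics of $m|dx|^2$. On $\Sigma$ we have $\dot x=-2e\xi$, so $dl=2m|e|\,ds$, and also $\partial_t\lambda=e\,\partial_tm$. An orbit segment and its projection $c$ therefore satisfy
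\begin{equation}\label{jac}
\int\partial_t\lambda\circ\Phi_s\,ds=\sigma\int_c\frac{\partial_tm}{2m}\,dl .
\end{equation}
The duration of the segment is comparable to the length of $c$.

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $\gamma$ and $\rho$ from Lemma \ref{low}, with $\rho$ smaller than all $m_j$. Since $L^*(e^{-\gamma t}\varphi)=e^{-\gamma t}(L^*+\gamma)\varphi$, it suffices to prove $\|\varphi\|\le Ch^{-2}\|P\varphi\|$.

\emph{Step 1: a weight.} For each $t\in[0,T]$ there is $l$ with $\Gamma_j(t,l)<0$, and this remains true for nearby $t$. By compactness and subadditivity, $\Gamma_j(t,l)\le C-cl$ for all $l$ and all $t$ in a compact neighbourhood $I'$ of $[0,T]$. Choose $I$ with closure in the interior of $I'$. For each $j$ put
\[
a=-\partial_t\lambda+H_\lambda\im\tilde\mu_1,\qquad
G=\int_{-s_1}^{s_1}\frac{(s_1-|s|)^2}{4s_1}\,a\circ\Phi_s\,ds .
\]
Two integrations by parts give
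\[
a+H_\lambda^2G=\frac1{2s_1}\int_{-s_1}^{s_1}a\circ\Phi_s\,ds .
\]
The term $H_\lambda\im\tilde\mu_1$ contributes $O(1/s_1)$ to this mean. By \eqref{jac} we can thus fix $s_1$ so large that
\begin{equation}\label{pos}
a+H_\lambda^2G\ge c>0\quad\text{near }\Sigma_j\cap\{t\in I'\}.
\end{equation}

\emph{Step 2: localization.} Let $\chi_0(\xi,\tau)$ equal $1$ near the origin and be supported in $\{|\xi|^2+|\tau|\le\rho\}$. For $j\ge1$ let $\chi_j$ equal $1$ near the part of $\Sigma_j\times\{0\}$ with $t\in\overline I$, and let its support be so close to this set that \eqref{pos} and Lemma \ref{scalar} apply there. Put $\varphi_j=\Op(\chi_j)\varphi$. For $t$ near $\overline I$, the symbols of the commutators $[P,\Op\chi_j]$ are $O(h^\infty)$ near the characteristic set, and $1-\sum_{j\ge0}\chi_j$ vanishes near it. As $\varphi$ is supported in $I$, estimate \eqref{ell} gives
\begin{equation}\label{loc}
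\Big\|\varphi-\sum_{j\ge0}\varphi_j\Big\|+\sum_{j\ge0}\|P\varphi_j\|\le C\|P\varphi\|+O(h^\infty)\|\varphi\| .
\end{equation}

\emph{Step 3: a positive commutator.} Let $j\ge1$ and $y=\Op(e^G)\Op(\tilde r)\varphi_j$. In operator norm,
\[
\Op(e^G)Q_{\tilde\mu}=-(S+W)\Op(e^G)+O(h^2),
\]
where
\[
S=\Op(\lambda+h\re\tilde\mu_1),\qquad W=h^2\partial_t+ih\Op(\im\tilde\mu_1+H_\lambda G).
\]
Lemma \ref{scalar} and \eqref{loc} imply $\|(S+W)y\|\le C\|P\varphi\|+Ch^2\|\varphi\|$. The operator $S$ is symmetric, $W$ is skew-symmetric, and
\[
[S,W]=h^2\Op(a+H_\lambda^2G)+O(h^3).
\]
By \eqref{pos} and G\aa rding's inequality,
\[
\|(S+W)y\|^2=\|Sy\|^2+\|Wy\|^2+\langle[S,W]y,y\rangle\ge ch^2\|y\|^2-O(h^\infty)\|\varphi\|^2 .
\]
Hence $\|y\|\le Ch^{-1}\|P\varphi\|+Ch\|\varphi\|$. On $\Sigma_j\times\{0\}$ the kernel of $p$ is spanned by $r_0$. The matrix formed by $p$ and the additional row $e^G\tilde r_0$ therefore has a smooth left inverse near the support of $\chi_j$, and
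\[
\|\varphi_j\|\le C\big(\|P\varphi_j\|+\|y\|+h\|\varphi\|\big)\le Ch^{-1}\|P\varphi\|+Ch\|\varphi\| .
\]
Finally apply Lemma \ref{low} to $\varphi_0$, sum using \eqref{loc}, and absorb the terms $Ch\|\varphi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}(i)}

Insert a formal series $\sum_k\eps^kz^k$ into \eqref{sys}. For $k\ge1$ the two expressions
\[
g_uu^k+g_vv^k,\qquad \partial_tv^k-\Delta(D_{21}u^k+D_{22}v^k)-F_2'(z^0)z^k
\]
must equal smooth functions determined by $z^0,\dots,z^{k-1}$. Eliminating $u^k$ leaves a linear parabolic system with principal part $\partial_t-A\Delta$, which we solve with $v^k(0)=0$. Borel summation yields $z_a$ such that $z_a-z^0=O(\eps)$ and the residual $\varrho$ of $z_a$ in \eqref{sys} is $O(\eps^\infty)$, both in every $C^k$.

Let $L$ be the linearization at $z_a$. Then $z_a+w$ solves \eqref{sys} with source $f+\tilde f$ if
\[
Lw=\tilde f-\varrho+\mathcal Q(w)\quad\text{on }\Omega_T,
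\]
where $\eps\mathcal Q(w)$ is a function of $(x,t,w)$, smooth uniformly in $\eps$, that vanishes to second order at $w=0$. Extend $z_a$, $\varrho$ and $\tilde f$ to $I$ by a fixed extension operator that is bounded in every $C^k$.

By Proposition \ref{apriori} and duality, for each $y\in L^2(\T^n\times I)$ the equation $Lw=y$ has a solution $w=\mathcal Gy$ of minimal norm. The map $\mathcal G$ is linear and $\|\mathcal G\|\le C$. In the Neumann case it preserves evenness. Fix $k_0>(n+1)/2$ and an open interval $I_0$ with $[0,T]\subset I_0\Subset I$. The interior estimates for $\partial_t-D\Delta$ gain one space-time derivative at the cost of a factor $C\eps^{-1}$. Therefore
\[
\|\mathcal Gy\|_{H^{k_0}(\T^n\times I_0)}\le C\eps^{-k_0}\|y\|_{H^{k_0}(\T^n\times I)} .
\]
Let $\theta\in C_c^\infty(I_0)$ equal $1$ on $[0,T]$, let $K=2k_0+3$, and let $\|\tilde f\|_{C^K}\le\eps^K$. As $H^{k_0}$ is an algebra, the map
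\[
w\mapsto\mathcal G\big[\theta\,(\tilde f-\varrho+\mathcal Q(w))\big]
\]
sends the ball of radius $\eps^{k_0+2}$ in $H^{k_0}(\T^n\times I_0)$ into itself, with Lipschitz constant $O(\eps)$. Its fixed point $w(\tilde f)$ satisfies $\|w(\tilde f)-w(0)\|_{H^{k_0}}\le C\eps^{-k_0}\|\tilde f\|_{C^K}$ and $\|w(0)\|_{H^{k_0}}=O(\eps^\infty)$. Further interior estimates give $w(0)=O(\eps^\infty)$ in every $C^k(\Omega_T)$. Thus $z^\eps=z_a+w(0)$ has all the required properties. \qed

\section{Necessity of the Geodesic Condition}\label{s4}

We keep the notation of Section \ref{s3}, now with $\gamma=0$.

\begin{prop}\label{quasi}
Let $\omega_j(t_0)>0$ with $t_0\in(0,T)$. For every $k$ and all small $h$ there is $\varphi\in L^2$, with compact support in $\overline\Omega\times(0,T)$, such that $\|\varphi\|=1$ and $\|P\varphi\|\le C_kh^k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Suppose that $z^0$ persists robustly, and let $L$ be the linearization at $z^\eps$. Fix $\eps$ and a smooth $\tilde f$, and apply Definition \ref{def} to $\alpha\tilde f$ with $\alpha\to0$. Then $w=\tilde z-z^\eps$ satisfies $Lw=\alpha\tilde f+O(\alpha^2)$. Testing with $\varphi$ from Proposition \ref{quasi} gives
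\[
|\langle\tilde f,\varphi\rangle|\le C\eps^{-K-1}\|\tilde f\|_{C^K}\|P\varphi\| .
\]
This inequality extends to complex $\tilde f$. Choose $\tilde f=\Op(\chi)\varphi$, where $\chi(|\xi|,\tau)$ has compact support and equals $1$ near the characteristic set. Then $\langle\tilde f,\varphi\rangle\to1$ by \eqref{ell}, and $\|\tilde f\|_{C^K}\le Ch^{-2K-n-2}$. For large $k$ this is a contradiction.
\end{proof}

We construct $\varphi$ along a single geodesic. By \eqref{jac}, there are arbitrarily long orbit segments in $\Sigma\cap\{t=t_0\}$ on which the mean of $\partial_t\lambda$ exceeds a positive constant. A weak limit of their occupation measures is invariant, and $\partial_t\lambda$ has a positive integral $\bar a$ for one of its ergodic components. Birkhoff's theorem provides a point $y_0=(x_0,\xi_0)$ for which
\begin{equation}\label{birk}
a(s):=\partial_t\lambda(\Phi_sy_0)\quad\text{satisfies}\quad \frac1s\int_0^sa\ \longrightarrow\ \bar a>0\qquad(s\to\pm\infty).
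\end{equation}
Here and below $\lambda$, $\partial_t\lambda$, $\mu_1$ and $\Phi_s$ are taken at $t=t_0$. On $L^2(\T^n)$ let $\Lambda=\Op(\lambda)$ and $U(s)=e^{-is\Lambda/h}$. Let $\Psi$ be the coherent state at $y_0$, that is, the periodization of
\[
(\pi h)^{-n/4}\exp\Big(\frac ih\,\xi_0\cdot(x-x_0)-\frac{|x-x_0|^2}{2h}\Big).
\]
The following facts are proved in Section \ref{s72}.

\begin{lemma}\label{coh}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $e_1,\dots,e_k$ be symbols with $|\partial^\alpha e_l|\le C_\alpha B_l$ and $|e_l(\Phi_{s_l}y_0)|\le ChB_l$. Then
\[
\Big\|\prod_{l=1}^kU(-s_l)\Op(e_l)U(s_l)\,\Psi\Big\|\le Ch^{k/2}\prod_{l=1}^kB_l\,e^{C|s_l|}.
\]
If one of the $e_l$ is $O(h^\infty)$ in a fixed neighbourhood of $\Sigma\cap\{t=t_0\}$, then $h^{k/2}$ can be replaced by any power of $h$, with a larger $C$.
\item For some $E_0,c>0$ and all small $h$, we have $\|\mathbf 1_{[-E_0,E_0]}(\Lambda/h)\Psi\|^2\ge c\sqrt h$.
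\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{quasi}]
\emph{Step 1: reduction to a Cauchy--Riemann equation.} Put $t=t_0+h\vartheta$. Then
\[
-h^{-1}Q_\mu=\partial_\vartheta+h^{-1}\Lambda+\Op(c_\vartheta),\qquad c_\vartheta=\vartheta\,\partial_t\lambda+\mu_1+O\big(h(1+\vartheta^2)\big).
\]
Let $\beta(s)=\mu_1(\Phi_sy_0)$, and let $b''=a$ with $b(0)=b'(0)=0$. For $\zeta=s+i\vartheta$ define
\[
\Theta(\zeta)=-b(s)-i\vartheta\,b'(s)-i\int_0^s\beta+\frac{\bar a}4\zeta^2 .
\]
A direct computation and \eqref{birk} give
\begin{equation}\label{theta}
(\partial_\vartheta-i\partial_s)\Theta=-\vartheta a-\beta,\qquad \re\Theta=-\frac{\bar a}4|\zeta|^2+o(|\zeta|^2)\quad(|\zeta|\to\infty).
\end{equation}
We make the ansatz
\[
y(\vartheta)=\int_\R e^{\Theta(\zeta)}U(s)Y(\zeta)\,ds,
\]
where $Y$ takes values in $L^2(\T^n)$ and grows at most like $e^{\bar a|\zeta|^2/8}$. Since $h^{-1}\Lambda U=i\partial_sU$ and $\partial_\vartheta-i\partial_s=-2i\partial_{\bar\zeta}$, integration by parts yields
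\begin{equation}\label{CR}
-h^{-1}Q_\mu y=\int_\R e^{\Theta}U(s)\big(-2i\partial_{\bar\zeta}+\mathcal E(\zeta)\big)Y\,ds,
\end{equation}
where
\[
\mathcal E(\zeta)=U(-s)\Op\big(c_\vartheta-\vartheta a(s)-\beta(s)\big)U(s).
\]
Lemma \ref{coh}(a) applies to products of these operators, with $B_l=1+\vartheta_l^2$.

\emph{Step 2: solution to all orders.} Fix $k$ and numbers $0<c_1<\dots<c_k<\bar a/8$. For a real number $E$ with $|E|\le2E_0$, set $Y_0=e^{iE\zeta}\Psi$ and
\[
Y_l(\zeta)=\frac1{2\pi i}\int_{\mathbb C}\frac{e^{2c_l\bar w(\zeta-w)}}{\zeta-w}\,\mathcal E(w)Y_{l-1}(w)\,d^2w .
\]
This weighted Cauchy formula (cf.\ \cite{BA}) gives $2i\partial_{\bar\zeta}Y_l=\mathcal EY_{l-1}$ in the sense of distributions. The exponential in the kernel has modulus $\exp c_l(|\zeta|^2-|w|^2-|\zeta-w|^2)$. Write $Y_l$ as an iterated integral of $\mathcal E(w_l)\cdots\mathcal E(w_1)\Psi$ and use Lemma \ref{coh}(a). The factors $e^{C|w|}$ are absorbed because the $c_l$ increase strictly. We obtain
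\[
\|Y_l(\zeta)\|\le Ch^{l/2}e^{\bar a|\zeta|^2/8},\qquad \|\mathcal E(\zeta)Y_k(\zeta)\|\le Ch^{(k+1)/2}e^{\bar a|\zeta|^2/8}.
\]
Take $Y=Y_0+\dots+Y_k$. By \eqref{theta} and \eqref{CR}, $\|Q_\mu y\|\le Ch^{k/2}$ in $L^2(dx\,d\vartheta)$.

\emph{Step 3: a lower bound.} Let $y^E$ be the contribution of $Y_0$ to $y$. Let $\alpha_\vartheta$ be the Fourier transform of $s\mapsto e^{\Theta(s+i\vartheta)}$, and let $\pi_h$ be the spectral measure of $\Lambda/h$ in the state $\Psi$. Then
\[
\|y^E(\vartheta)\|^2=e^{-2E\vartheta}\int|\alpha_\vartheta(E'-E)|^2\,d\pi_h(E').
\]
The function $\alpha_\vartheta$ is entire and not identically zero, so $\int_{-E_0}^{E_0}|\alpha_\vartheta|^2\ge c$ for $|\vartheta|\le1$. Integrate over $|\vartheta|\le1$ and $|E|\le2E_0$, and use Lemma \ref{coh}(b). For some $E=E(h)$ this gives $\|y^E\|\ge ch^{1/4}$. The other terms of $y$ are $O(h^{1/2})$, so $\|y\|\ge ch^{1/4}$.

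\emph{Step 4: return to the system.} Multiply $y$ by a cutoff in $t$ that equals $1$ near $t_0$ and has small support. By the Gaussian decay in $\vartheta$, this causes errors $O(h^\infty)$. The last statement of Lemma \ref{coh}(a) now shows that $\Op(e)y=O(h^\infty)$ for every symbol $e(x,t,\xi)$ that is $O(h^\infty)$ near $\Sigma$. Put $\varphi=\Op(r)y$. Lemma \ref{scalar} gives $\|P\varphi\|\le Ch^{k/2}$. Moreover
\[
\|y-\Op(\tilde r_0)\varphi\|\le Ch\|y\|+O(h^\infty),
\]
so $\|\varphi\|\ge ch^{1/4}$. As $k$ is arbitrary, normalizing $\varphi$ proves the claim on the torus.

In the Neumann case all the operators commute with the coordinate reflections, and we replace $\Psi$ by the sum of its distinct mirror images. The upper bounds hold for each image separately. Lemma \ref{coh}(b) holds for the sum, as is shown in Section \ref{s72}.
\end{proof}

\section{Monotonicity of the Instability Index}\label{s5}

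In this section we prove Theorem \ref{thmB}. The argument and its notation are independent of Sections \ref{s3} and \ref{s4}.

\subsection{Reduction to a Probability Estimate}

For $|\gamma|\le1$ define
\[
\Pi_z(t,\gamma)=\frac1{(2\pi)^n}\int_\Omega\int_{\R^n}\ \sum_{\lambda\in\spec M(z(x,t),|\xi|^2)}(\re\lambda-\gamma)_+\,d\xi\,dx .
\]
If $M=M(z,s)$ has an eigenvalue on the imaginary axis, then $\det(M\otimes\mathrm{Id}+\mathrm{Id}\otimes M)=0$. By (S1) this determinant is a nonzero polynomial in $s$. Dominated convergence therefore shows that $\mathcal N_z$ is continuous and that $\partial_\gamma\Pi_z(t,0)=-\mathcal N_z(t)$.

Suppose that $\mathcal N_z$ fails to be non-increasing. Choose two disjoint intervals of equal length, compactly contained in $(0,T)$, such that $\mathcal N_z$ is larger on the later one. Let $\gamma(t)$ equal $-\gamma_0$ on the first interval, $\gamma_0$ on the second, and $0$ elsewhere. For small $\gamma_0>0$,
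\begin{equation}\label{gain}
\int_0^t\gamma\le0\ \text{ for all }t,\qquad \mathcal I_\gamma(z):=\int_0^T\big[\Pi_z(t,0)-\Pi_z(t,\gamma(t))\big]\,dt>0 .
\end{equation}
The endpoints and $\gamma_0$ can be taken rational. Hence the Lipschitz functions to be excluded are covered by countably many classes
\[
\mathcal Z=\{z:\ \|z\|_{W^{1,\infty}}\le Z,\ \ \mathcal I_\gamma(z)\ge1/Z\},\qquad Z\in\mathbb N,
\]
and it suffices to treat one of them. For a large integer $\nu$ put
\[
\kappa=(\log\nu)^{-3N-1},\qquad \eta=e^{-(\log\nu)^2},\qquad J_0=\lceil(\log\nu)^3\rceil,\qquad r=e^{-\nu^{5/4}} .
\]
Let $\mathcal A_\nu$ be the set of sources for which \eqref{sys}, with some $\eps^{-1}\in[\nu,\nu+1)$ and some parameter value, has a solution at $L^\infty$ distance less than $\kappa$ from $\mathcal Z$. This set is open by continuous dependence on the source.

\begin{prop}\label{prob}
For large $\nu$ there are random smooth functions $X_\nu$ with $\|X_\nu\|_{C^k}\le\eta\,\nu^{C_k}$ for every $k$, such that
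\[
\sup_f\ \mathbb P(f+X_\nu\in\mathcal A_\nu)\le\exp\Big(-\frac{\nu^{1+n/2}}{2Z}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take the $X_\nu$ independent. The series $X=\sum_\nu X_\nu$ converges in $C^\infty$, and its law has compact support. Conditioning on all terms but one gives the same bound for $\mathbb P(f+X\in\mathcal A_\nu)$. By the Borel--Cantelli lemma, $\limsup_\nu\mathcal A_\nu$ is shy. This set contains every source that admits a sequence as in the theorem with limit in $\mathcal Z$.
\end{proof}

\subsection{Discretization}

Put $h=\nu^{-1/2}$ and divide $\Omega$ into equal cubes of side comparable to $\nu^{-1/4}$. The next lemma is proved in Section \ref{s73}.

\begin{lemma}\label{basis}
There is a real orthonormal basis $(e_\alpha)$ of $L^2(\Omega)$ with labels $(x_\alpha,\xi_\alpha)\in\overline\Omega\times\R^n$ and the following properties, where $\Xi e_\alpha=|\xi_\alpha|e_\alpha$.
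\begin{enumerate}[label=\textup{(\alph*)}]
\item The operators $\Delta$ and $\Xi^2$ have the same domain, and $\|(h^2\Delta+\Xi^2)w\|\le C\nu^{-1/4}\|(1+\Xi)w\|$.
\item Multiplication by a Lipschitz function $a$ differs from $\operatorname{diag}(a(x_\alpha))$ by at most $C\nu^{-1/4}\operatorname{Lip}(a)$ in norm.
\item For continuous $G$ with compact support, $h^n\sum_\alpha G(x_\alpha,|\xi_\alpha|)\to(2\pi)^{-n}\iint G(x,|\xi|)\,d\xi\,dx$. The convergence is uniform over bounded equicontinuous families with a common compact support.
\item For bounded $|\xi_\alpha|$, each $C^k$ norm of $e_\alpha$ is bounded by a power of $\nu$.
\end{enumerate}
\end{lemma}

By (S1), $D$ is strictly accretive for a suitable inner product. Therefore
\begin{equation}\label{semi}
\big|e^{sM(z,|\xi|^2)}\big|\le Ce^{(C-c|\xi|^2)s}\qquad(s\ge0,\ |z|\le Z).
\end{equation}
Fix $\xi_*$ such that the exponent is at most $-2s$ for $|\xi|\ge\xi_*$. Let $V$ be the space of $\R^N$-valued combinations of the $e_\alpha$ with $|\xi_\alpha|\le\xi_*$. Its dimension satisfies $K\le C\nu^{n/2}$.

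Let $T_0$ be a large constant, to be fixed at the end, and put
\[
t_j=(j+J_0+1)T_0/\nu,\qquad -J_0\le j\le J .
\]
Here $J$ is the largest multiple of $J_0$ with $t_J\le T$. From now on constants $C$ may depend on $T_0$, while constants $C_*$ do not. Note that $KJ\le C_*\nu^{1+n/2}/T_0$. Let $\theta_j\ge0$ be rescaled copies of a fixed bump function, with integral $1$ and support in $[t_{j+1}-\nu^{-2},t_{j+1}]$. Define
\[
X_\nu=\sum_{j=0}^{J-1}\theta_j(t)\,a_j(x),
\]
where $a=(a_j)$ is uniformly distributed in the Euclidean ball of radius $\eta$ in $V^J$. The $C^k$ bounds in Proposition \ref{prob} follow from Lemma \ref{basis}(d).

Fix $f$. Choose a $\kappa$-net of $\mathcal Z$ in $L^\infty$ with at most $\exp(C\kappa^{-n-2})$ elements. Divide the range of $\eps^{-1}$ and of the parameter into cells of diameter $r$. The number of pairs consisting of a net element and a cell is $\exp O(\nu^{5/4})=\exp o(\nu^{1+n/2})$. We fix one pair, with net element $\hat z$. Let $\mathcal S$ be the set of all $(z,a)$ such that $z$ is a solution with source $f+X_\nu$, with $\eps^{-1}$ and the parameter in this cell, and $\|z-\hat z\|_{L^\infty}<2\kappa$. We must bound the volume of the set of those $a$ that occur in $\mathcal S$.

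Let $\mathcal M_j$ be the block diagonal operator with blocks $M(\hat z(x_\alpha,t_{j'}),|\xi_\alpha|^2)$, where $j'=J_0\lfloor j/J_0\rfloor$. Let $E_j$ be the restriction of $e^{T_0\mathcal M_j}$ to $V$. For two elements of $\mathcal S$, denote their difference by $(w,b)$, with $b_j=0$ for $j<0$. Write $w(t_j)=p_j+q_j$ with $p_j\in V$ and $q_j\in V^\perp$.

\begin{lemma}\label{step}
For large $T_0$ and all sufficiently large $\nu$,
\begin{align}
\|p_{j+1}-E_jp_j-b_j\|&\le C\kappa\big(\|p_j\|+\|q_j\|+\|b_j\|\big)+Cr,\label{p}\\
\|q_{j+1}\|&\le\tfrac12e^{-T_0}\|q_j\|+C\kappa\big(\|p_j\|+\|b_j\|\big)+Cr.\label{q}
\end{align}
\end{lemma}

\begin{proof}
Use the time $s=\nu(t-t_j)\in[0,T_0]$. The mean value theorem and Lemma \ref{basis}(a),(b) give
\[
\partial_sw=\mathcal M_jw+\nu^{-1}\theta_jb_j+e,\qquad \|e\|\le C\kappa\|(1+\Xi)w\|+Cr .
\]
By \eqref{semi}, $\|(1+\Xi)e^{s\mathcal M_j}\|\le Cs^{-1/2}$. Duhamel's formula and the smallness of $\kappa$ imply
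\[
\int_0^{T_0}\|(1+\Xi)w\|\,ds\le C\big(\|w(t_j)\|+\|b_j\|+r\big).
\]
The function $\nu^{-1}\theta_j$ has integral $1$ in $s$ and is supported within $1/\nu$ of $s=T_0$. Also, $\mathcal M_j$ is uniformly bounded on $V$. A second use of Duhamel's formula gives
\[
\|w(t_{j+1})-e^{T_0\mathcal M_j}w(t_j)-b_j\|\le C\kappa\big(\|w(t_j)\|+\|b_j\|\big)+Cr .
\]
Project onto $V$ and onto $V^\perp$. On the latter space, $\|e^{T_0\mathcal M_j}\|\le C_*e^{-2T_0}\le\frac14e^{-T_0}$.
\end{proof}

\subsection{Proof of Proposition \ref{prob}}

Norms of sequences are $\ell^2$ norms over $j\ge0$. For $p=(p_j)\in V^{J+1}$ put $(\mathsf Lp)_j=p_{j+1}-E_jp_j$.

\medskip
\emph{Step 1: a coarse partition.} Partition $\mathcal S$ according to the $V$-components of $z(t_j)$ for $j\le0$ and for $j\in J_0\Z$, so that within each class these components together vary by at most $\eta^2$. The number of classes needed is at most
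\begin{equation}\label{classes}
\big(C\sqrt J\,\eta^{-2}\big)^{K(J_0+1+J/J_0)}=\exp O\big(\nu^{1+n/2}/\log\nu\big).
\end{equation}
From now on we work in one class. Iterating \eqref{q} from $j=-J_0$ gives
\begin{equation}\label{q0}
\|q_0\|\le C\big(2^{-J_0}+\kappa\eta^2+r\big)\le\eta^2 .
\end{equation}
Since $\|b\|\le2\eta$, inequalities \eqref{q} and \eqref{p} now imply $\|\mathsf Lp\|\le2\eta+C\kappa(\|p\|+\eta)$.

On the other hand,
\begin{equation}\label{inv}
\|p\|\le CJ_0^N\big(\|\mathsf Lp\|+\eta^2\big).
\end{equation}
Indeed, between consecutive multiples of $J_0$ the operator $E_j$ is constant, and it is a direct sum of bounded $N\times N$ blocks. Bring each block to triangular form by a unitary matrix. Solve the resulting scalar recursions successively, forward if the diagonal entry has modulus at most $1$ and backward otherwise. Each of the $N$ steps loses a factor $CJ_0$, which proves \eqref{inv}. As $\kappa J_0^N\to0$, we conclude that $\|\mathsf Lp\|\le3\eta$.

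\medskip
\emph{Step 2: an enclosing ellipsoid.} Let $U_j\subset V$ be the spectral subspace of $E_j$ for the eigenvalues of modulus greater than $1$. Let $\hat{\mathsf L}p$ consist of
\begin{itemize}
\item the vectors $p_j$ for $j\in J_0\Z$,
\item the orthogonal projections of $(\mathsf Lp)_j$ onto $U_j^\perp$ for $j+1\notin J_0\Z$,
\item the orthogonal projections of $(\mathsf Lp)_j$ onto $U_j$ for $j\notin J_0\Z$.
\end{itemize}
Then $\hat{\mathsf L}$ is a square matrix of size $K(J+1)$. It is block triangular. Given the first group, the second determines the $U_j^\perp$-components by a forward recursion, because $U_j$ is invariant. The third then determines the $U_j$-components by a backward recursion. By Lemma \ref{basis}(c),
\begin{equation}\label{det1}
\log|\det\hat{\mathsf L}|=\sum_{j\notin J_0\Z}\log\big|\det E_j|_{U_j}\big|=\nu^{1+n/2}\Big(\int_0^T\Pi_{\hat z}(t,0)\,dt+o(1)\Big).
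\end{equation}
By Step 1, all differences $p$ lie in the ellipsoid $\mathcal E=\{\|\hat{\mathsf L}p\|\le4\eta\}$.

\medskip
\emph{Step 3: a covering with variable resolution.} Define
\[
\rho_j=\eta^{3/2}\exp\Big(\nu\int_0^{t_j}\gamma\Big),\qquad \mathcal B=\Big\{p:\ \sum_{j=0}^J\rho_j^{-2}\|p_j\|^2\le1\Big\}.
\]
By \eqref{gain}, $\rho_j\le\rho_0=\eta^{3/2}$, so $\mathcal B\subset\mathcal E$. This is where the order of the two time intervals is used. Choose a maximal family of elements of our class such that the translates of $\mathcal B$ centred at their $V$-components are disjoint. These translates lie in one translate of $2\mathcal E$. The number of chosen elements is therefore at most
\begin{equation}\label{count}
\frac{\vol(2\mathcal E)}{\vol\mathcal B}=\frac{(8\eta)^{K(J+1)}}{|\det\hat{\mathsf L}|\,\prod_{j=0}^J\rho_j^K}.
\end{equation}
Every element of the class differs from a chosen one by some $(w,b)$ with $p\in2\mathcal B$. Rescale by
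\[
\tilde p_j=p_j/\rho_j,\qquad\tilde q_j=q_j/\rho_j,\qquad\tilde b_j=b_j/\rho_{j+1},\qquad\tilde E_j=(\rho_j/\rho_{j+1})E_j .
\]
We have $\rho_j/\rho_{j+1}\le e^{T_0}$ and $r\sqrt J/\min_j\rho_j\to0$. Moreover $\|\tilde q_0\|\le\eta^{1/2}$ by \eqref{q0}. Thus \eqref{q} and \eqref{p} give
\[
\|\tilde q\|\le o(1)\big(1+\|\tilde b\|\big),\qquad \big\|(\tilde b_j+\tilde E_j\tilde p_j)_j\big\|\le2+o(1)\big(1+\|\tilde b\|\big).
\]
It follows that $\tilde b$ is bounded and that the last expression is at most $3$. With $\tilde E=\bigoplus_j\tilde E_j$, the vector $\tilde b$ therefore lies in the image of the ball of radius $5$ under $(\mathrm{Id}+\tilde E\tilde E^\top)^{1/2}$. Undo the rescaling, multiply by \eqref{count}, and divide by the volume of the ball of radius $\eta$ in $V^J$. The values of $a$ occurring in our class lie in a set of probability at most
\begin{equation}\label{final}
40^{KJ}\,(8\eta^{-1/2})^K\ \frac{\det(\mathrm{Id}+\tilde E\tilde E^\top)^{1/2}}{|\det\hat{\mathsf L}|}.
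\end{equation}

\medskip
\emph{Step 4: conclusion.} Each block of $\tilde E_j$ has the form $Y=e^{T_0(M-\gamma_j)}$, where $|M|\le C_*$ and $\gamma_j$ is the mean of $\gamma$ over $[t_j,t_{j+1}]$. The exterior powers $\wedge^kY$ are again matrix exponentials. Triangularizing their generators gives
\[
\det(\mathrm{Id}+YY^\top)^{1/2}\le2^{N/2}\max_{0\le k\le N}|\wedge^kY|\le T_0^{C_*}\exp\Big(T_0\sum_{\lambda\in\spec M}(\re\lambda-\gamma_j)_+\Big).
\]
We take the product over all blocks and use Lemma \ref{basis}(c), \eqref{det1} and the bound on $KJ$. The logarithm of \eqref{final} is at most
\[
\nu^{1+n/2}\Big(-\mathcal I_\gamma(\hat z)+C_*\frac{\log T_0}{T_0}+o(1)\Big),
\]
uniformly in $f$ and in $\hat z\in\mathcal Z$. Fix $T_0$ so large that the middle term is less than $1/(4Z)$. The number of classes \eqref{classes}, of cells and of net elements is $\exp o(\nu^{1+n/2})$. Summing over them proves the proposition. \qed

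\section{Two Components and the Linear Case}\label{s6}

\subsection{Proof of Corollary \ref{cor}}

For \eqref{model} we have $A=d-\delta g_v/g_u>0$ and
\[
\det M=d(d+\delta)\,s\,(s-m),\qquad m=\frac{g_uA}{d(d+\delta)},\qquad \operatorname{tr}M=g_u-(2d+\delta)s .
\]
The hypothesis on $A$ says that the trace is negative for $s\ge m$. So $M$ is a saddle for $0<s<m$, is stable for $s>m$, and has a simple, transversal zero eigenvalue at $s=m$. Thus (H1)--(H3) hold, with a single root and $\sigma=1$. A geodesic winds around the circle, so $\omega=\ell'/\ell$. The index $\mathcal N_{z^0}$ is a positive multiple of $\ell$. The corollary follows from Theorems \ref{thmA} and \ref{thmB}. \qed

\subsection{An Explicit Example}

The failure of persistence is not caused by time dependence or by lack of analyticity of the source. On $(0,\pi)$ with Neumann conditions, consider
\[
\partial_tu=\partial_x^2u+\eps^{-1}vu+\sum_{k\ge1}e^{-k}\cos kx,\qquad \partial_tv=\partial_x^2v+\beta,\qquad v(0)=1,
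\]
where $1+\beta T>0$. The reduced solution $(0,1+\beta t)$ lies on a repelling branch. The Fourier coefficients of $u$ satisfy
\[
u_k'=\eps^{-1}(1+\beta t-\eps k^2)u_k+e^{-k}\qquad(k\ge1).
\]

Let $\beta<0$. Take $u_0=0$, and require $u_k$ to vanish at the time when its growth rate changes sign. If the rate is always positive, use $t=T$ instead, and if it is always negative, use $t=0$. Then $|u_k|\le Te^{-k}$ for all $k$, and $|u_k|\le C\eps e^{-k}$ for $\eps k^2\le(1+\beta T)/2$. Hence $u=O(\eps)$.

Let $\beta>0$. For small $\eps$ choose $k$ with $\eps k^2=1+\beta t_*$ for some $t_*\in[T/3,2T/3]$. Multiplication by $e^{-\beta(t-t_*)^2/(2\eps)}$ and integration give
\[
c\sqrt\eps\,e^{-k}\le e^{-\beta T^2/(18\eps)}\big(|u_k(0)|+|u_k(T)|\big).
\]
Since $k=O(\eps^{-1/2})$, every choice of $u(0)$ leads to $\|u\|_{L^\infty(\Omega_T)}\ge e^{c/\eps}$.

\section{Technical Results}\label{s7}

\subsection{Proof of Lemma \ref{scalar}}\label{s71}

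The eigenline of $\lambda$ depends smoothly on $(B(x,t),|\xi|^2)$, and its dependence on $t$ factors through an interval. Choose a real unit eigenvector for $x\in\R^n$. Under $x_l\mapsto x_l+2\pi$ it is multiplied by $\pm1$. If the sign is negative, we multiply the vector by $e^{ix_l/2}$. This gives a periodic $r_0$, which determines $\tilde r_0$. In the Neumann case we choose $r_0$ on the cube and extend it evenly.

With $\#$ denoting the Weyl product in $(x,\xi)$, the symbol of $P\Op(r)-\Op(r)Q_\mu$ is
\[
-h^2\partial_tr-\big(M^\top+h^2(C_\eps^\top-\gamma)\big)\#r+r\#\mu .
\]
Insert $r\sim\sum h^kr_k$ and $\mu\sim\lambda+\sum_{k\ge1}h^k\mu_k$, treating $C_\eps$ as a coefficient of order zero. At order $h^k$ we obtain
\[
(\lambda-M^\top)r_k+\mu_kr_0=y_k,
\]
where $y_k$ is determined by the earlier terms. Since $\lambda$ is simple, there is a unique solution near $\Sigma$ with $\tilde r_0r_k=0$, and $\mu_k=\tilde r_0y_k$. All terms are bounded in $C^\infty$, and $C_\eps$ first enters at $k=2$. Borel summation and a cutoff give $r$ and $\mu$. The same recursion for rows gives $\tilde r$ and $\tilde\mu$. In the Neumann case every step commutes with the reflections. \qed

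\subsection{Proof of Lemma \ref{coh}}\label{s72}

(a) We use Egorov's theorem with exponential bounds, cf.\ \cite{BR}. For every $k'$ and all $s\in\R$,
\[
U(-s)\Op(e)U(s)=\sum_{l<k'}h^l\Op(e^{(l)}_s)+O\big(h^{k'}e^{C|s|}\big),\qquad e^{(0)}_s=e\circ\Phi_s .
\]
Each $e_s^{(l)}$ is a linear combination of the functions $(\partial^\alpha e)\circ\Phi_s$, with coefficients whose derivatives grow at most exponentially in $|s|$. The remainder is controlled by finitely many seminorms of $e$. As $\lambda$ has compact support, this follows by iterating Duhamel's formula for the Heisenberg equation, using $|\partial^\alpha\Phi_s|\le C_\alpha e^{C_\alpha|s|}$.

Expand the product of the $k$ operators by the composition formula. Each leading symbol is the sum of a constant $O(hB_l)$ and a symbol vanishing at $y_0$. In a term of order $h^j$, at least $k-2j$ of these vanishing symbols occur undifferentiated. By Taylor's formula, a symbol vanishing to order $k-2j$ at $y_0$ maps $\Psi$ to $O(h^{k/2-j})$. This proves the estimate. If one of the $e_l$ is $O(h^\infty)$ near the orbit, then all terms vanish to infinite order at $y_0$ modulo $O(h^\infty)$, which gives the last statement.

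\medskip
(b) More precise asymptotics of this kind can be found in \cite{PU}; we give a direct proof. Let $\mathsf c(s)=\langle U(s)\Psi,\Psi\rangle=\int e^{-isE}d\pi_h(E)$. We have $\lambda(y_0)=0$ and $d\lambda(y_0)\neq0$. By Taylor's formula, the moments of $h^{-1/2}\Lambda$ in the state $\Psi$ converge to those of a centred Gaussian with variance $|d\lambda(y_0)|^2/2$. Therefore
\[
\mathsf c(\sqrt h\,s)\to\exp\big(-|d\lambda(y_0)|^2s^2/4\big).
\]
Choose a real symbol $q$ with $q(y_0)=0$ and $H_\lambda q(y_0)=1$. Then $q_s=q(\Phi_sy_0)$ satisfies $|q_s|\ge|s|/2$ on some interval $|s|\le s_0$. Write $q_s=\Op(q)-\Op(q-q_s)$ and square this identity. In $q_s^2\,\mathsf c(s)$ let the powers of $\Op(q)$ act on $\Psi$, and those of $\Op(q-q_s)$ on $U(s)\Psi$. Part (a) gives
\[
|\mathsf c(s)|\le C\min(1,h/s^2)\qquad(|s|\le s_0).
\]
Take $0\ne\chi\in C_c^\infty(-s_0/2,s_0/2)$, and define $\varsigma\in C_c^\infty(-s_0,s_0)$ by $\hat\varsigma(E)=(E_0^2-E^2)|\hat\chi(E)|^2$. For large $E_0$ we have $\varsigma(0)>0$. Since $\hat\varsigma\le0$ outside $[-E_0,E_0]$, dominated convergence yields
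\[
C\,\pi_h([-E_0,E_0])\ge\int\hat\varsigma\,d\pi_h=\int\varsigma(s)\,\mathsf c(s)\,ds=\sqrt h\,\big(c\,\varsigma(0)+o(1)\big)
\]
with $c>0$.

For a sum of coherent states at distinct mirror points, the cross terms in $\mathsf c(s)$ are $O(h)$ for small $|s|$. This follows from the same argument, with $q$ separating the two points. The conclusion is therefore unchanged. \qed

\subsection{Proof of Lemma \ref{basis}}\label{s73}

We use the local cosine bases of Coifman and Meyer \cite{CM,AWW}. If the circle is divided into intervals $[q\ell,(q+1)\ell]$, then the functions
\[
\sqrt{2/\ell}\ \,b(x/\ell-q)\cos\big((k+\tfrac12)\pi(x/\ell-q)\big),\qquad k\ge0,
\]
form an orthonormal basis for a suitable fixed smooth window $b$ supported in $[-\frac12,\frac32]$. On $(0,\pi)$ the two outer windows are taken equal to $1$ near the boundary, and on the last interval one uses the normalized cosines with $k$ in place of $k+\frac12$. The basis functions then have smooth even extensions.

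Take tensor products, with $\ell$ comparable to $\nu^{-1/4}$. Let $x_\alpha$ be the centre of the cube of $e_\alpha$, and let $\xi_\alpha$ be $h$ times its frequency vector. Property (d) is clear. The sums in (c) are Riemann sums, with mesh $\ell$ in $x$ and mesh $\pi h/\ell$ in the positive orthant of $\xi$.

Write a finite combination as $w=\sum_qb_qS_q$, where $b_q$ is the window of the cube $q$ and $S_q$ is a cosine sum. The supports of the $b_q$ have diameter $O(\ell)$ and bounded overlap, which proves (b). Finally,
\[
(h^2\Delta+\Xi^2)w=\sum_q\big(2h\nabla b_q\cdot h\nabla S_q+h^2(\Delta b_q)S_q\big).
\]
By orthogonality of the sines and of the cosines, the norm of the right side is at most $C(h/\ell)\|(1+\Xi)w\|$. Finite combinations form a core for $\Xi^2$, so the Kato--Rellich theorem gives (a). \qed

\end{document}
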